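\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}

\title{Central charges and the reconstruction of a K3 surface\\ from its stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawatani proved that a derived equivalence of projective K3 surfaces which respects Bridgeland's set $U(X)$ is composed of an isomorphism, a line bundle twist and a shift. We give a short proof by evaluating central charges on Mukai vectors with irrational coefficients. It works for every Picard number and needs only an inclusion between the two sets. Separately, we shorten the proof of Kawatani's theorem on the stability of semi-rigid and spherical sheaves of small rank.
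\end{abstract}

\section{Introduction and statement of results}

Bridgeland \cite{Bri} attached to a triangulated category a space of stability conditions. For the bounded derived category $D(X)$ of a complex projective K3 surface $X$, he studied this space $\Stab(X)$ in \cite{Bri2}. His starting point is an explicit subset $U(X)$, on which the structure sheaves $\mca O_x$ of closed points are stable with a common phase.

An equivalence $\Phi:D(Y)\to D(X)$ induces a bijection $\Phi_*:\Stab(Y)\to\Stab(X)$, even when $X$ and $Y$ are not isomorphic. The definition of $U(X)$, however, refers to the points of $X$. So one asks which equivalences match $U(Y)$ with $U(X)$. The main purpose of this article is a simple proof of Kawatani's answer, in the following form.

\begin{thm}[= Theorem \ref{main}]\label{thm1}
Let $X$ and $Y$ be projective K3 surfaces of any Picard number, and let $\Phi:D(Y)\to D(X)$ be an equivalence. If one of the sets $\Phi_*(U(Y))$ and $U(X)$ contains the other, then
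\[
\Phi(-)\simeq M\otimes f_*(-)[n]
\]
for some line bundle $M$ on $X$, isomorphism $f:Y\to X$ and integer $n$.
\end{thm}

For Picard number one and $\Phi_*(U(Y))=U(X)$, this is \cite[Theorem 1.1]{Kaw1}. The proof there classifies the simple objects with primitive isotropic Mukai vector that are semistable on all of $U(X)$. It uses Theorem \ref{thm2} below, spherical twists, the large volume limit and Mukai's stability theorem for simple sheaves. In \cite{Kaw2}, Kawatani removed the hypothesis on the Picard number by generalizing this classification.

We need neither the classification nor any of those four tools. Let $M$ be a line bundle on $Y$ and $0<t<1$. By the very definition of $U(Y)$, none of its central charges vanishes on the real class $v(M)-t\,v(\mca O_y)$, which has negative square. On the other hand, every real class on $X$ with negative square and irrational $c_1/\mathrm{rank}$ is killed by some central charge of $U(X)$. Comparing these two facts for an irrational $t$ shows that $\Phi(\mca O_y)$ has rank zero and $c_1=0$.

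To our knowledge this argument is new. It is suggested by the picture, in Picard number one, of an upper half plane with vertical slits \cite{Kaw3,BB}; see Remark \ref{picture}. The remaining step, from the Mukai vector of $\Phi(\mca O_y)$ to the form of $\Phi$, is well known; compare \cite[Section 13]{Bri2} and \cite[Lemma 5.1]{HO}.

Although Theorem \ref{thm1} no longer depends on it, we also prove the second main theorem of \cite{Kaw1}. The notation is explained in Section 2.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{Kaw1}}]\label{thm2}
Suppose that $\NS(X)=\bb ZL$, with $L$ ample and $L^2=2d$, and take $\sigma=(Z,\mca P)\in V(X)_{>2}$. A sheaf $E$ with $\rank E\le\sqrt d$ is $\sigma$-stable in each of the following cases.

$(1)$ $E$ is torsion free and Gieseker stable, $v(E)^2\le0$ and $E\in\mca P((0,1])$.

$(2)$ $E$ is locally free and $\mu$-stable, $v(E)^2\le0$ and $E\in\mca P((-1,0])$.

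$(3)$ $E$ is spherical.
\end{thm}

Here we keep Kawatani's strategy, which is to compare $E$ with a stable destabilizing object and to use the integrality of ranks and degrees. What changes is the comparison. One chain of inequalities replaces the analysis of the functions $N_{A,E}$, carried out in \cite{Kaw1} once for semi-rigid and once for spherical sheaves.

The article is arranged as follows. Section 2 states the definitions and the results of Bridgeland that we use. Section 3 contains the whole proof of Theorem \ref{thm1}. Sections 4 and 5 are independent of Section 3. They prove parts (1) and (2) of Theorem \ref{thm2} (= Theorem \ref{sheaves}) and part (3) (= Corollary \ref{spherical}), respectively.

\section{Bridgeland's stability conditions on K3 surfaces}

Throughout, $X$ and $Y$ are projective K3 surfaces over $\bb C$, points are closed, and equivalences are exact and $\bb C$-linear.

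\subsection{Mukai vectors and stability conditions}

The numerical Grothendieck group of $X$ is $\mca N(X)=\bb Z\oplus\NS(X)\oplus\bb Z$, with the pairing
\[
\langle r\oplus\Delta\oplus s,\ r'\oplus\Delta'\oplus s'\rangle=\Delta\Delta'-rs'-r's.
\]
We write a vector $u\in\mca N(X)_{\bb R}$ as $r_u\oplus\Delta_u\oplus s_u$. The class of $E\in D(X)$ is its Mukai vector $v(E)=\mathrm{ch}(E)\sqrt{\mathrm{td}_X}$, and $\chi(E,F)=-\langle v(E),v(F)\rangle$. For a point $x$ and a line bundle $M$ we have $v(\mca O_x)=0\oplus0\oplus1$ and $v(M)=1\oplus M\oplus(M^2/2+1)$. Thus
\begin{equation}\label{products}
v(M)^2=-2,\qquad \langle v(M),v(\mca O_x)\rangle=-1,\qquad v(\mca O_x)^2=0.
\end{equation}
The vectors $v(M)$ together with $v(\mca O_x)$ generate $\mca N(X)$.

Let $\Stab(X)$ be the set of numerical, locally finite stability conditions $\sigma=(Z,\mca P)$ on $D(X)$ \cite{Bri}. Here $Z:\mca N(X)\to\bb C$ is the central charge, which we extend $\bb R$-linearly to $\mca N(X)_{\bb R}$. The category $\mca P(\phi)$ of semistable objects of phase $\phi$ is abelian of finite length, and its simple objects are called stable. The heart of $\sigma$ is $\mca P((0,1])$.

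The group $\widetilde{GL}^+(2,\bb R)$ acts on $\Stab(X)$ by relabelling the phases and composing $Z$ with an $\bb R$-linear automorphism of $\bb C$. In particular it does not change the kernel of $Z$ in $\mca N(X)_{\bb R}$. An equivalence $\Phi:D(Y)\to D(X)$ induces an isometry $\Phi^H:\mca N(Y)\to\mca N(X)$, and
\[
\Phi_*(Z,\mca P)=\bigl(Z\circ(\Phi^H)^{-1},\ \Phi(\mca P)\bigr).
\]

\subsection{The set $U(X)$}

For $\beta,\omega\in\NS(X)_{\bb R}$ with $\omega$ ample, put $Z_{(\beta,\omega)}(u)=\langle\exp(\beta+\sqrt{-1}\omega),u\rangle$. Expanding the pairing gives $Z_{(\beta,\omega)}(\mca O_x)=-1$ and
\begin{align}
\im Z_{(\beta,\omega)}(u)&=(\Delta_u-r_u\beta)\,\omega,\label{imaginary}\\
Z_{(\beta,\omega)}(u)&=\frac{u^2}{2r_u}+\frac{r_u}{2}\Bigl(\omega+\sqrt{-1}\Bigl(\frac{\Delta_u}{r_u}-\beta\Bigr)\Bigr)^2\qquad(r_u\ne0).\label{square}
\end{align}
We take the expression (\ref{square}) from \cite{Kaw1}.

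Let $\mca T$ consist of the sheaves whose quotient by torsion has all Harder--Narasimhan slopes $\mu_\omega=c_1\omega/\rank$ greater than $\beta\omega$; torsion sheaves are included. Let $\mca F$ consist of the torsion free sheaves with all such slopes at most $\beta\omega$. The tilted heart is
\[
\mca A_{(\beta,\omega)}=\{E\in D(X)\mid H^{-1}(E)\in\mca F,\ H^0(E)\in\mca T,\ H^i(E)=0\text{ for }i\neq-1,0\}.
\]

\begin{rmk}\label{signs}
By (\ref{imaginary}), the function $\im Z_{(\beta,\omega)}$ is non-positive on $\mca F$ and non-negative on $\mca T$. If it vanishes on a sheaf in $\mca T$, then that sheaf is torsion with $c_1\omega=0$, so it has finite support.
\end{rmk}

Put $\Delta^+(X)=\{\delta\in\mca N(X)\mid\delta^2=-2,\ r_\delta>0\}$. Let $\mca V(X)$ be the set of real pairs $(\beta,\omega)$, with $\omega$ ample, such that
\begin{equation}\label{condition}
Z_{(\beta,\omega)}(\delta)\notin\bb R_{\le0}\qquad\text{for all }\delta\in\Delta^+(X).
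\end{equation}
This condition holds whenever $\omega^2>2$.

\begin{prop}[{\cite[Sections 6, 10 and 11]{Bri2}}]\label{bridgeland}
For every $(\beta,\omega)\in\mca V(X)$ there is a stability condition $\sigma_{(\beta,\omega)}\in\Stab(X)$ with central charge $Z_{(\beta,\omega)}$ and heart $\mca A_{(\beta,\omega)}$. All the sheaves $\mca O_x$ are $\sigma_{(\beta,\omega)}$-stable of phase $1$.
\end{prop}

As in \cite[Section 3.2]{Kaw1}, we define
\[
V(X)=\{\sigma_{(\beta,\omega)}\mid(\beta,\omega)\in\mca V(X)\},\qquad U(X)=V(X)\cdot\widetilde{GL}^+(2,\bb R),
\]
and let $V(X)_{>2}$ be the part of $V(X)$ where $\omega^2>2$. By \cite[Propositions 10.3 and 11.2]{Bri2}, this $U(X)$ agrees with the set that Bridgeland defines through the stability of the sheaves $\mca O_x$.

We also use the usual criterion for an equivalence to come from an isomorphism.

\begin{prop}[{\cite[Corollary 5.23]{Huy}}]\label{points}
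If an equivalence $\Phi:D(Y)\to D(X)$ sends each $\mca O_y$ to some $\mca O_x$, then $\Phi\simeq M\otimes f_*(-)$ for a line bundle $M$ on $X$ and an isomorphism $f:Y\to X$.
\end{prop}

\section{Reconstruction of $X$ from $U(X)$}

In this section we prove Theorem \ref{thm1}. We begin with the real classes on which no central charge of $V(X)$ vanishes.

\begin{lem}\label{rational}
Let $u\in\mca N(X)_{\bb R}$ satisfy $u^2<0$ and $r_u\ne0$. If $Z_{(\beta,\omega)}(u)\ne0$ for all $(\beta,\omega)\in\mca V(X)$, then $\Delta_u/r_u\in\NS(X)_{\bb Q}$.
\end{lem}

\begin{proof}
Suppose that $\beta:=\Delta_u/r_u$ is not rational. Then $\Delta_\delta-r_\delta\beta\ne0$ for every $\delta\in\Delta^+(X)$. The countably many hyperplanes $(\Delta_\delta-r_\delta\beta)^\perp$ cannot cover the ample cone, which is open. Choose an ample real class $\omega$ outside them, and rescale it so that $\omega^2=-u^2/r_u^2$. By (\ref{imaginary}), none of the numbers $Z_{(\beta,\omega)}(\delta)$ is real, so $(\beta,\omega)\in\mca V(X)$. But (\ref{square}) gives $Z_{(\beta,\omega)}(u)=u^2/(2r_u)+r_u\omega^2/2=0$, a contradiction.
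\end{proof}

\begin{prop}\label{class}
Let $\Phi:D(Y)\to D(X)$ be an equivalence with $U(X)\subset\Phi_*(U(Y))$, and put $w=v(\Phi(\mca O_y))$. Then $r_w=0$ and $\Delta_w=0$.
\end{prop}

\begin{proof}
Fix an irrational number $t\in(0,1)$. For a line bundle $M$ on $Y$, put
\[
e=v(\Phi(M)),\qquad u=e-tw.
\]
Then $u^2=-2+2t<0$ by (\ref{products}). Since $v(M)\in\Delta^+(Y)$, condition (\ref{condition}) shows that every central charge $Z$ of $V(Y)$ satisfies
\[
Z\bigl(v(M)-t\,v(\mca O_y)\bigr)=Z(M)+t\ne0.
\]
So no central charge of $U(Y)$ vanishes on $v(M)-t\,v(\mca O_y)$. By the hypothesis, no central charge of $U(X)$ vanishes on $u$.

We claim that
\begin{equation}\label{linear}
r_w\Delta_e=r_e\Delta_w.
\end{equation}
This is clear if $r_e=r_w=0$. Otherwise $r_u=r_e-tr_w\neq0$, and $\beta:=\Delta_u/r_u$ is rational by Lemma \ref{rational}. The equation $\Delta_u=r_u\beta$ reads
\[
\Delta_e-r_e\beta=t\,(\Delta_w-r_w\beta).
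\]
Both differences are rational and $t$ is not, so both are zero. This gives (\ref{linear}).

Equation (\ref{linear}) is linear in $e$. It holds for every $e=v(\Phi(M))$, and trivially for $e=w$. These vectors generate $\mca N(X)$, so it holds for all $e\in\mca N(X)$. Taking $e=1\oplus0\oplus0$ gives $\Delta_w=0$. Taking $e=0\oplus H\oplus0$ with $H$ ample gives $r_w=0$.
\end{proof}

\begin{thm}[= Theorem \ref{thm1}]\label{main}
Let $\Phi:D(Y)\to D(X)$ be an equivalence such that one of $\Phi_*(U(Y))$ and $U(X)$ contains the other. Then $\Phi\simeq M\otimes f_*(-)[n]$ for a line bundle $M$, an isomorphism $f:Y\to X$ and an integer $n$.
\end{thm}

\begin{proof}
The inverse of a functor of this form has the same form, so we may assume $U(X)\subset\Phi_*(U(Y))$. Fix $\sigma\in V(X)$, with central charge $Z$ and heart $\mca A$. Since $\sigma\in\Phi_*(U(Y))$, the objects $\Phi(\mca O_y)$ are $\sigma$-stable with a common phase. After composing $\Phi$ with a shift, they all lie in $\mca A$.

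Let $E=\Phi(\mca O_y)$. By Proposition \ref{class}, $\rank E=0$ and
\[
0=\im Z(E)=\im Z(H^0(E))-\im Z(H^{-1}(E)).
\]
By Remark \ref{signs}, $H^0(E)$ has finite support. The torsion free sheaf $H^{-1}(E)$ then has rank zero, so it vanishes. Thus $E$ is a non-zero sheaf with finite support, and it contains some $\mca O_x$. Every sheaf with finite support lies in $\mca P(1)$, so the stability of $E$ forces $E\simeq\mca O_x$. Now Proposition \ref{points} applies.
\end{proof}

\begin{rmk}\label{picture}
In Picard number one, $\mca V(Y)$ is an upper half plane with one vertical slit removed for each $\delta\in\Delta^+(Y)$, and equivalences act on the half plane by hyperbolic isometries \cite[Sections 2 and 3]{Kaw3}. A real class of negative square determines the point at which its central charge vanishes. The classes $v(M)-t\,v(\mca O_y)$ with $0\le t<1$ trace out the slit of $v(M)$. Proposition \ref{class} is thus an algebraic form of the fact that an isometry which keeps the slits vertical must fix $\infty$.

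For abelian surfaces condition (\ref{condition}) is absent and there are no slits. Accordingly, Theorem \ref{thm1} fails for them, as observed at the end of \cite{Kaw1}.
\end{rmk}

\section{$\sigma$-stability of sheaves of small rank}

In this section and the next, $\NS(X)=\bb ZL$ with $L$ ample and $L^2=2d$. We fix $\sigma=\sigma_{(bL,hL)}=(Z,\mca P)\in V(X)_{>2}$, so that $h>0$ and $dh^2>1$. We denote its heart by $\mca A$, and measure arguments in units of $\pi$, with values in $(-1,1]$.

For a sheaf $F$, write $v(F)=r_F\oplus n_FL\oplus s_F$ and $\lambda_F=n_F-br_F$. Then $\im Z(F)=2dh\lambda_F$. If $r_F>0$, put
\[
\nu_F=\frac{\lambda_F}{r_F},\qquad
\varepsilon_F=-\frac{v(F)^2}{2r_F^2}=\frac{s_F}{r_F}-d\,\frac{n_F^2}{r_F^2}.
\]
Formula (\ref{square}) becomes
\begin{equation}\label{rankone}
Z(F)/r_F=dh^2-\varepsilon_F-d\nu_F^2+2\sqrt{-1}\,dh\,\nu_F.
\end{equation}
Slope stability is stability with respect to $\nu$. By Riemann--Roch, a torsion free sheaf $E$ is Gieseker stable if and only if $(\nu_A,\varepsilon_A)<(\nu_E,\varepsilon_E)$ lexicographically for all subsheaves $0\ne A\subsetneq E$. A simple sheaf $A$ satisfies $v(A)^2=\dim\Ext^1(A,A)-2\ge-2$.

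The next lemma is the only place where the bound on the rank is used.

\begin{lem}\label{compare}
Let $A$ and $E$ be sheaves of positive rank with $v(A)^2\ge-2$, $v(E)^2\le0$ and $r_E\le\sqrt d$. If $\nu_A$ lies strictly between $0$ and $\nu_E$, then $|\arg Z(A)|<|\arg Z(E)|$.
\end{lem}

\begin{proof}
Put $a=|\nu_A|$ and $c=|\nu_E|$. Then $c-a=|n_E/r_E-n_A/r_A|\ge1/(r_Er_A)$, so
\[
\varepsilon_A\le 1/r_A^2\le d(c-a)^2\le dc(c-a).
\]
We also have $\varepsilon_A\le1<dh^2$ and $\varepsilon_E\ge0$. Therefore
\[
\frac{dh^2-\varepsilon_A}{a}-da\ >\ \frac{dh^2-\varepsilon_A}{c}-da\ \ge\ \frac{dh^2}{c}-dc\ \ge\ \frac{dh^2-\varepsilon_E}{c}-dc.
\]
By (\ref{rankone}), the two ends are $2dh$ times the values of $\re Z/|\im Z|=\cot(\pi|\arg Z|)$ at $A$ and at $E$. The cotangent is decreasing on $(0,\pi)$, and the lemma follows.
\end{proof}

\begin{thm}\label{sheaves}
Let $E$ be a torsion free sheaf with $v(E)^2\le0$ and $0<r_E\le\sqrt d$. Then $E$ is $\sigma$-stable in either of the following cases.

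$(1)$ $E$ is Gieseker stable and lies in $\mca A=\mca P((0,1])$.

$(2)$ $E$ is $\mu$-stable, locally free and lies in $\mca A[-1]=\mca P((-1,0])$.
\end{thm}

\begin{proof}
Suppose that $E$ is not $\sigma$-stable.

\medskip
\textit{Proof of (1).} Here $E\in\mca T$, so $\nu_E>0$. Let $A$ be a stable subobject of the first Harder--Narasimhan factor of $E$, of the same phase as that factor. Then $A\ne E$, $\Hom(A,A)=\bb C$ and $\arg Z(A)\ge\arg Z(E)$. Taking cohomology of $0\to A\to E\to E/A\to0$ in $\mca A$, we find that $A$ is a sheaf in $\mca T$ and that there is an exact sequence of sheaves
\[
0\to K\to A\to I\to0,\qquad K\in\mca F,\quad 0\neq I\subset E.
\]
In particular $A$ is torsion free and $\nu_A>0$. By Remark \ref{signs} and the $\mu$-semistability of $E$,
\[
\lambda_A\le\lambda_I\le\nu_Er_I\le\nu_Er_A.
\]
So $\nu_A\le\nu_E$, and Lemma \ref{compare} forces equality. Then $r_I=r_A$, so $K=0$ and $A$ is a proper subsheaf of $E$ of the same slope. Gieseker stability gives $\varepsilon_A<\varepsilon_E$. By (\ref{rankone}) we get $\arg Z(A)<\arg Z(E)$, a contradiction.

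\medskip
\textit{Proof of (2).} Here $E\in\mca F$, so $\nu_E\le0$. Let $A$ be a stable quotient of the last Harder--Narasimhan factor of $E$, of the same phase as that factor. Then $\Hom(A,A)=\bb C$ and $\arg Z(A)\le\arg Z(E)\le0$. The cohomology sequence of the surjection $E\to A$ in $\mca A[-1]$ shows that $A$ is a sheaf in $\mca F$. It also gives an exact sequence of sheaves
\[
0\to I\to A\to C\to0,\qquad C\in\mca T,
\]
where $I\ne0$ is the image of $E$. As above,
\[
0\ge\lambda_A\ge\lambda_I\ge\nu_Er_I\ge\nu_Er_A.
\]
If $\nu_E<\nu_A$, then $\arg Z(A)\le\arg Z(E)<0$. Hence $\nu_A<0$, and Lemma \ref{compare} is contradicted. So $\nu_A=\nu_E$, which gives $\lambda_C=0$ and $\nu_I=\nu_E$. Thus $C$ has finite support by Remark \ref{signs}, and $I\simeq E$ by $\mu$-stability. Since $E$ is locally free, $\Ext^1(C,E)\simeq H^1(E^\vee\otimes C)^*=0$, so $A\simeq E\oplus C$. As $A$ is torsion free, $E\simeq A$ is $\sigma$-stable, a contradiction.
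\end{proof}

\section{The case of spherical sheaves}

A sheaf $S$ is \textit{spherical} if $\Hom(S,S)=\bb C$ and $\Ext^1(S,S)=0$. In that case $v(S)^2=-2$. To apply Theorem \ref{sheaves} we need a classical fact, due in substance to Mukai \cite[Propositions 3.3 and 3.14]{Muk}. We derive it from his inequality \cite[Corollary 2.8]{Muk} (see also \cite[Lemma 2.5]{BB}): if $0\to A\to S\to B\to0$ is an exact sequence of sheaves on a K3 surface with $\Hom(A,B)=0$, then
\begin{equation}\label{mukai}
\dim\Ext^1(A,A)+\dim\Ext^1(B,B)\le\dim\Ext^1(S,S).
\end{equation}

\begin{lem}\label{bundle}
A spherical sheaf $S$ on $X$ is $\mu$-stable and locally free.
\end{lem}

\begin{proof}
Since $\NS(X)=\bb ZL$, a sheaf whose Mukai vector has negative square has positive rank. In particular $r_S>0$.

Suppose that $0\to A\to S\to B\to0$ is exact with $A,B\ne0$ and $\Hom(A,B)=0$. By (\ref{mukai}), $A$ and $B$ are rigid, so $v(A)^2$ and $v(B)^2$ are negative. Hence
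\[
\chi(A,B)=r_Ar_B\bigl(\varepsilon_A+\varepsilon_B+d(\nu_A-\nu_B)^2\bigr)>0.
\]
Serre duality gives a non-zero map $B\to A$. The composite $S\to B\to A\to S$ is then non-zero and nilpotent, which is impossible.

So no such sequence exists. Applying this to the torsion subsheaf, and then to the maximal $\mu$-destabilizing subsheaf, shows that $S$ is torsion free and $\mu$-semistable. Since $r_Ss_S-dn_S^2=1$, the integers $r_S$ and $n_S$ are coprime, so $S$ is $\mu$-stable. The locally free sheaf $S^{\vee\vee}$ is then $\mu$-stable too, hence simple. If $\ell$ is the length of $S^{\vee\vee}/S$, we obtain $-2\le v(S^{\vee\vee})^2=-2-2r_S\ell$. Thus $\ell=0$.
\end{proof}

\begin{cor}\label{spherical}
A spherical sheaf $S$ with $\rank S\le\sqrt d$ is $\sigma$-stable.
\end{cor}

\begin{proof}
By Lemma \ref{bundle}, $S$ is locally free and $\mu$-stable, hence also Gieseker stable. If $\nu_S>0$, then $S\in\mca T$ and Theorem \ref{sheaves} (1) applies. Otherwise $S\in\mca F$ and Theorem \ref{sheaves} (2) applies.
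\end{proof}

\end{document}
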